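\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tq}{\tilde{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Elliptic hypergeometric integrals on chiral quivers]{Large rank
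asymptotics of elliptic hypergeometric integrals on chiral quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33D67, 33E05; Secondary 41A60, 81T60}

\begin{abstract}
We find the large rank asymptotics, at fixed nomes close to $1$, of the
superconformal index of a wide class of quiver gauge theories, including
the McKay quivers of all finite subgroups of $\mathrm{SU}(3)$.
Up to an exponentially small error, the index is the exponential of the
conjectured black hole entropy function times an explicit infinite product
and a Riemann theta function.
\end{abstract}

\maketitle

\section{Introduction}
Elliptic hypergeometric integrals, whose theory begins with Spiridonov's
beta integral~\cite{Spiridonov01}, have a second life as superconformal
indices of four-dimensional gauge theories~\cite{DO09,KMMR07,Romelsberger06}.
Most theorems about them are identities that hold rank by rank.
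Holography asks a different question: what happens when the rank $N$ tends
to infinity while the nomes stay fixed?
For a quiver gauge theory dual to AdS$_5\times Y$, with $Y$ a
Sasaki--Einstein space, Hosseini, Hristov and Zaffaroni~\cite{HHZ17,HHZ18}
proposed a function $\cF$ of the chemical potentials whose Legendre
transform is the entropy of supersymmetric black holes.
Since the work of \cite{BM20,CCMM19,CKKN18} the index is expected to grow
like $\exp(N^2\cF)$.

A contribution of this size has been found for general quivers among the
solutions of Bethe equations~\cite{BCSZZ20,GP19,LNS19} and among complex
saddle points~\cite{CCMM20,CKS23}. Benini et al.~\cite{BCSZZ20} conjectured
that it dominates for large charges, and for $\mathcal{N}=4$ Yang--Mills
theory with equal nomes Mamroud~\cite{Mamroud22} computed it to all orders
in $1/N$. These papers do not bound the remaining contributions.
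A second line of work fixes $N$ and lets the nomes tend to $1$.
Rigorous limits of this type are due to Rains~\cite{Rains09}.
In the regime relevant here the limit was worked out in
\cite{AM21,CK21,GHLP21,KKS21}, where it is governed by
$\mathrm{SU}(N)$ Chern--Simons theory at level $N$.
The error terms in that work are not uniform in $N$.

Chiral quivers present a difficulty of their own.
The integrand has a whole lattice of nearly degenerate peaks, and most of
them carry a Chern--Simons level different from the rank.
These anomalous peaks can be exponentially higher than the integral,
so that no estimate of absolute values can give the answer.

Here we prove the large $N$ formula, with an exponentially small error,
for quivers satisfying one elementary inequality.
The nomes are independent, and fixed but close to $1$.
The inequality holds for all orbifolds $\C^3/\cG$, abelian or not,
for the toric orbifolds of the conifold, and for all connected symmetric
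quivers with R-charges below $1$. It does not hold for every toric quiver.
Section~\ref{secG} collects what we need about the elliptic gamma function,
and section~\ref{secQ} states the main theorem.
Two lemmas on symmetric functions are proved in section~\ref{secS}.
In section~\ref{secD} we bound a determinant of single integrals,
and this is where the anomalous peaks cancel.
The theorem is proved in section~\ref{secP}.
In section~\ref{secC} we deduce the conjectured growth, and show that the
conjecture has to be corrected in the presence of baryonic symmetries.

\section{The elliptic gamma function}\label{secG}
Write $\e(x)=e^{2\pi ix}$ and $(a;q)_\infty=\prod_{k\geq 0}(1-aq^k)$.
For $\sigma,\tau$ in the upper half plane let $p=\e(\sigma)$, $q=\e(\tau)$ and
\begin{equation*}
\Gamma(x)=\prod_{k,l\geq 0}\frac{1-p^{k+1}q^{l+1}\e(-x)}{1-p^kq^l\e(x)},
\qquad \theta_\tau(x)=(\e(x),q\e(-x);q)_\infty .
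\end{equation*}
Here and below a subscript $\sigma$ in place of $\tau$ means that $\sigma$
and $\tau$ are interchanged. Then
\begin{equation}\label{shift}
\Gamma(x+\sigma)=\theta_\tau(x)\Gamma(x),\qquad
\theta_\sigma(x-\sigma)=-\e(x-\sigma)\theta_\sigma(x),
\end{equation}
and $1/\Gamma(x)\Gamma(-x)=\theta_\tau(x)\theta_\sigma(-x)$.

Throughout, $\cK$ is a compact subset of
$\{\Im\sigma>0,\ \Im\tau>0,\ \Im\sigma\tau<0\}$, and
$(\sigma,\tau)\in\eps\cK$ with $\eps>0$ small.
The positive constants $c,C$, and those implied by $O$, may change from line
to line. They may depend on $\cK$, on the quiver and on constants fixed
earlier, but not on $\eps$, $N$ or the integration variables. We put
\begin{gather*}
\omega=\tfrac12(1+\sigma+\tau),\qquad
\varsigma=\sigma+\tau+1/\sigma+1/\tau,\qquad
\tp=\e(-\sigma/\tau),\qquad \tq=\e(-1/\tau),\\
\cB_2(x)=\frac{\bigl(x-\frac{1+\tau}{2}\bigr)^2-\frac{1+\tau^2}{12}}{\tau},
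\qquad
\cB_3(x)=\frac{(x-\omega)^3-\frac14(1+\sigma^2+\tau^2)(x-\omega)}
{3\sigma\tau},
\end{gather*}
and note that $12\cB_3(2\omega)=\varsigma+\sigma/\tau+\tau/\sigma+3$.

With $X=\e(-x/\tau)$ the classical modular transformations read
\begin{align}
\theta_\tau(x)&=e^{-\pi i\cB_2(x)}(1-X)(\tq X,\tq/X;\tq)_\infty,
\label{modtheta}\\
(q;q)_\infty&=(-i\tau)^{-1/2}e^{-\pi i(\tau+1/\tau)/12}(\tq;\tq)_\infty.
\label{modeta}
\end{align}
Hence, with $\Pi_\tau(x)=(\tq X,\tq/X;\tq)_\infty$,
\begin{equation}\label{vector}
\frac{1}{\Gamma(x)\Gamma(-x)}=
-4\sin\frac{\pi x}{\sigma}\sin\frac{\pi x}{\tau}\;
e^{-\pi i((\sigma+\tau)x^2/\sigma\tau+\varsigma/6)}\,
\Pi_\sigma(x)\Pi_\tau(x).
\end{equation}
We also use the modular transformation of Felder and
Varchenko~\cite[Thm.~4.1]{FV00}, in the following form.
If $\sigma/\tau\notin\R$, $\Im x=O(\eps)$ and $\Re x$ lies in a fixed
compact subset of $(0,1)$, then
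\begin{equation}\label{modgamma}
\begin{gathered}
\Gamma(x)=e^{-\pi i\cB_3(x)}\Gamma_\sigma(x)\Gamma_\tau(x),\\
\log\Gamma_\tau(x)=\sum_{k\geq 1}
\frac{\e(-kx/\tau)-\e(-k(2\omega-x)/\tau)}{k(1-\tp^k)(1-\tq^k)}.
\end{gathered}
\end{equation}

Let $\beta$ be the odd function of period $1$ that equals
$x(x-\frac12)(x-1)$ on $[0,1]$. Set $\fa=\Re(-\pi i/3\sigma\tau)$,
which is positive and of exact order $\eps^{-2}$.

\begin{lemma}\label{lemcrude}
Fix $H$ and let $|\Im x|\leq H\eps$.
\begin{enumerate}
\item If $|\Re x|\leq 3/4$ then
$|\theta_\tau(x)|=e^{O(1/\eps)}|1-\e(-x/\tau)|$.
\item If $c\eps\leq\Im x\leq\Im(\sigma+\tau)-c\eps$ then
$|\Gamma(x)|=\exp(\fa\beta(\Re x)+O(1/\eps))$.
\item There is a $k_0$ such that
$\Gamma(x)\prod_{k=0}^{k_0}(1-\e(-(x+k\sigma)/\tau))$ is holomorphic for
$|\Re x|\leq 2/3$, with modulus at most $\exp(\fa\beta(\Re x)+C/\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
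Part (1) is immediate from \eqref{modtheta}. For (2) we use
\begin{equation*}
\log\Gamma(x)=\sum_{k\geq 1}
\frac{\e(kx)-\e(k(\sigma+\tau-x))}{k(1-p^k)(1-q^k)}.
\end{equation*}
The terms with $k>1/\eps$ add up to $O(1)$. Each of the others equals
\begin{equation*}
-\frac{i\sin(2\pi k\Re x)}{2\pi^2k^3\sigma\tau}
+O\Bigl(\frac{1}{k^2\eps}\Bigr),
\end{equation*}
and $\sum_k\sin(2\pi kx)/k^3=2\pi^3\beta(x)/3$.
For (3), move $x$ into the strip of (2) by a bounded number of steps
$\pm\sigma$, and apply \eqref{shift} and (1).
\end{proof}

\section{Quiver integrals}\label{secQ}
Take a finite connected quiver with vertex set $\cV$, in which the arrow
$\alpha$ runs from $s\alpha$ to $t\alpha$. Loops and multiple arrows are
allowed. Let $A_{vw}$ be the number of arrows $v\to w$ minus the number of
arrows $w\to v$. The quiver is \emph{chiral} if $A\neq 0$.
Fix positive integers $d_v$, with greatest common divisor $1$, such that
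$Ad=0$, and put $N_v=d_vN$ and $d_\alpha=d_{s\alpha}d_{t\alpha}$.
Each arrow carries a parameter
\begin{equation*}
\Delta_\alpha=r_\alpha\omega+\mu_\alpha,\qquad
0<r_\alpha<2,\quad \mu_\alpha\in\C .
\end{equation*}
We impose the balancing (or anomaly) conditions
\begin{equation}\label{balance}
\begin{aligned}
\sum_{s\alpha=v}d_{t\alpha}(r_\alpha-1)
+\sum_{t\alpha=v}d_{s\alpha}(r_\alpha-1)&=-2d_v,\\
\sum_{s\alpha=v}d_{t\alpha}\mu_\alpha
+\sum_{t\alpha=v}d_{s\alpha}\mu_\alpha&=0
\end{aligned}
\end{equation}
for all $v$. The index of the quiver is
\begin{equation}\label{index}
I_N(\Delta)=\prod_v\frac{((p;p)_\infty(q;q)_\infty)^{N_v-1}}{N_v!}
\int\frac{\prod_\alpha\prod_{i,k}
\Gamma(\Delta_\alpha+u^{s\alpha}_i-u^{t\alpha}_k)}
{\prod_v\prod_{i\neq k}\Gamma(u^v_i-u^v_k)}\,du,
\end{equation}
where $du$ is the Haar probability measure on the product of the tori
$\{u^v\in(\R/\Z)^{N_v}:\sum_iu_i^v=0\}$.

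Let $\|u\|$ be the distance from $u$ to $\Z$, and let
$F_0=\sum_\alpha d_\alpha\beta(r_\alpha/2)$.
We call the R-charges $r$ \emph{dominant} if there is a $c>0$ such that
\begin{multline}\label{dom}
\sum_\alpha d_\alpha\iint\beta(r_\alpha/2+u-u')\,
d\nu_{s\alpha}(u)\,d\nu_{t\alpha}(u')\\
\leq F_0-c\sum_{v,w}\iint\|u-u'\|^2\,d\nu_v(u)\,d\nu_w(u')
\end{multline}
for all probability measures $\nu_v$ on $\R/\Z$.
This is a quantitative form of the usual assumption that the leading
potential is extremal where all the variables coincide.

We record three consequences. Put
\begin{equation*}
U_v(z)=\sum_{s\alpha=v}d_{t\alpha}\beta(r_\alpha/2+z)
+\sum_{t\alpha=v}d_{s\alpha}\beta(r_\alpha/2-z).
\end{equation*}
Starting from point masses at $0$ and moving an infinitesimal part of
$\nu_v$ to $z$, we get
\begin{equation}\label{onebody}
U_v(z)\leq U_v(0)-c\|z\|^2,\qquad U_v'(0)=0.
\end{equation}
Taking point masses close to $0$, we get for all $y\in\R^{\cV}$
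\begin{equation}\label{stationary}
\begin{gathered}
\sum_\alpha d_\alpha(r_\alpha-1)^2(y_{s\alpha}-y_{t\alpha})=0,\\
\sum_\alpha d_\alpha(r_\alpha-1)(y_{s\alpha}-y_{t\alpha})^2
\leq-c\sum_{v,w}(y_v-y_w)^2.
\end{gathered}
\end{equation}

Dominance can be checked as follows. Call a closed directed walk
\emph{good} if all its arrows have the same R-charge $r$, and either it has
length $2$ and $r<1$, or it has length $l\in\{3,4\}$ and $r=2/l$.

\begin{lemma}\label{lemwalk}
Suppose that the good walks can be given nonnegative weights such that each
arrow $\alpha$ is traversed with total weight $d_\alpha$.
Then $r$ is dominant.
\end{lemma}

\begin{proof}
We claim that for a good walk of length $l$, and $u_{l+1}=u_1$,
\begin{equation}\label{walk}
\sum_{i=1}^l\beta(r/2+u_i-u_{i+1})\leq l\beta(r/2)
-c\sum_{i=1}^l\|u_i-u_{i+1}\|^2.
\end{equation}
Near $u_1=\dots=u_l$ this holds because $\beta''(r/2)<0$.
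By compactness it remains to see that the maximum is attained nowhere else.

For $l=2$ the derivative of $\beta(r/2+u)+\beta(r/2-u)$ is $6u(r-1)$ on
$[0,r/2]$ and $3r(2u-1)$ on $[r/2,1/2]$, which settles this case.
For $l=3,4$ let $x_i$ be the fractional part of $1/l+u_i-u_{i+1}$, so that
$\sum x_i$ is an integer. If it is $1$, then $\sum\beta(x_i)$ is three
times the third elementary symmetric function of the $x_i$, which is largest
only when all $x_i=1/l$. If it is $0$ or $l-1$, then $\sum\beta(x_i)\leq 0$
since $\beta$ is odd. If $l=4$ and $\sum x_i=2$, then $y_i=x_i-\frac12$
satisfies $y_i^3\leq\frac{3}{16}y_i+\frac1{32}$, whence
$\sum\beta(x_i)=\sum y_i^3\leq\frac18<4\beta(\frac14)$.

Now integrate \eqref{walk}, with the $u_i$ independent and distributed
according to the vertices of the walk, and sum over the walks.
As the quiver is connected, this gives \eqref{dom}.
\end{proof}

The lemma applies to any symmetric quiver in which opposite arrows have
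equal R-charges below $1$. It also applies, with $r=1/2$, to the toric
orbifolds of the conifold, where every arrow lies in exactly two quartic
terms of the superpotential. Our main example is the McKay quiver of a
finite group $\cG\subset\mathrm{SU}(3)$. Its vertices are the irreducible
representations $V_v$, we take $d_v=\dim V_v$, and the number $n_{vw}$ of
arrows $v\to w$ is the multiplicity of $V_w$ in $V_v\otimes\C^3$.
The conditions $Ad=0$ and \eqref{balance} hold for $r=2/3$.

\begin{lemma}\label{lemMcKay}
For every McKay quiver, $r=2/3$ is dominant.
\end{lemma}

\begin{proof}
Let $\cG$ act on $\C[\cG]\otimes(\C^3)^{\otimes 3}$ diagonally in the first
$i+1$ factors, and let $\pi^i_v$ be the isotypic projections for this
action $(0\leq i\leq 3)$. These projections all commute.
Let $\langle\,\cdot\,\rangle$ be the normalized trace of the compression to
$\C[\cG]\otimes\bigwedge^3\C^3$. Then
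$\langle\pi^0_{v_0}\pi^1_{v_1}\pi^2_{v_2}\pi^3_{v_3}\rangle$ is a
probability distribution, supported on $v_3=v_0$ because $\bigwedge^3\C^3$
is trivial. The character formula for the projections gives
\begin{equation*}
\langle\pi^{i-1}_v\pi^i_w\rangle=\frac{d_vd_w}{3|\cG|^2}
\sum_{g\in\cG}\chi_v(g)\overline{\chi_w(g)}\operatorname{tr}g
=\frac{d_vd_wn_{vw}}{3|\cG|}\qquad(i=1,2,3).
\end{equation*}
Dividing the weights evenly among parallel arrows, we can apply
Lemma~\ref{lemwalk}.
\end{proof}

To state our theorem we define the entropy function
\begin{equation*}
\cF(\Delta)=-\frac{\pi i}{3\sigma\tau}\Bigl(\omega^3\sum_vd_v^2
+\sum_\alpha d_\alpha(\Delta_\alpha-\omega)^3\Bigr).
\end{equation*}
For $\kappa\in\C^{\cV}$ let
\begin{equation*}
\Delta^\kappa_\alpha=\Delta_\alpha+\frac{\kappa_{s\alpha}}{N_{s\alpha}}
-\frac{\kappa_{t\alpha}}{N_{t\alpha}},\qquad
Z_\kappa=\exp(N^2\cF(\Delta^\kappa)).
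\end{equation*}
The baryonic lattice is $\Lambda=\{\kappa\in\Z^{\cV}:A\kappa=0\}$.
Finally, with $E_{vw}$ the matrix units, let
\begin{gather*}
M(x)=1-\e(2\omega x)-\sum_\alpha\bigl(\e(\Delta_\alpha x)E_{s\alpha,t\alpha}
-\e((2\omega-\Delta_\alpha)x)E_{t\alpha,s\alpha}\bigr),\\
G=e^{\pi i|\cV|\cB_3(2\omega)}\prod_{k\geq 1}
\frac{1}{\det M(-k/\sigma)\,\det M(-k/\tau)}.
\end{gather*}
Replacing $\Delta$ by $\Delta^\kappa$ conjugates $M$ by a diagonal matrix,
and so does not change $G$.

\begin{theorem}\label{thmmain}
Let $r$ be dominant. There are $\eps_0,\eta,c>0$ such that
\begin{equation*}
\Bigl|I_N(\Delta)-NG\sum_{\kappa\in\Lambda/\Z d}Z_\kappa\Bigr|
\leq e^{-cN/\eps}\max_{\kappa\in\Lambda}|Z_\kappa|
\end{equation*}
whenever $0<\eps<\eps_0$, $(\sigma,\tau)\in\eps\cK$,
$\max|\mu_\alpha|\leq\eta\eps$ and $N\geq 1/\eps$.
\end{theorem}

The term $\kappa=0$ agrees with the fixed $N$ formula of Cassani and
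Komargodski \cite[Eq.~(1.8)]{CK21}. The product $\prod_k1/\det M(k)$ is the
confined large $N$ index of the quiver~\cite{GRRY11}, up to simple factors,
so $G$ consists of two modular images of that index.
For one vertex with three loops and $\sigma=\tau$, a product of this form was
found by Mamroud~\cite{Mamroud22} for a single Bethe solution.

To see that the sum is a theta function, put
$x_\alpha=\kappa_{s\alpha}/d_{s\alpha}-\kappa_{t\alpha}/d_{t\alpha}$ and
$\|\kappa\|=\max|x_\alpha|$, which is a norm modulo $d$. Then
\begin{equation}\label{Zexp}
Z_\kappa=Z_0\exp\Bigl(-\frac{\pi i}{\sigma\tau}
\bigl(NQ_1(\kappa)+Q_2(\kappa)+Q_3(\kappa)/N\bigr)\Bigr),
\end{equation}
where
\begin{gather*}
Q_1=\sum_\alpha d_\alpha(\Delta_\alpha-\omega)^2x_\alpha,\qquad
Q_2=\sum_\alpha d_\alpha(\Delta_\alpha-\omega)x_\alpha^2,\\
Q_3=\frac13\sum_\alpha d_\alpha x_\alpha^3
=-\sum_v\kappa_v^2(A\kappa)_v/d_v .
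\end{gather*}
Thus $Q_3$ vanishes on $\Lambda$.
By \eqref{stationary} we have $Q_1=O(\eta\eps\|\kappa\|)$ and
\begin{equation}\label{Zbound}
\log|Z_\kappa/Z_0|\leq C\eta N\|\kappa\|/\eps-c\|\kappa\|^2/\eps^2
\end{equation}
for real $\kappa$, provided that $A\kappa=0$ or that $\|\kappa\|/N$ is small.

\section{Two lemmas on symmetric functions}\label{secS}
For $\lambda\in\Z^n$ with $\lambda_1\geq\dots\geq\lambda_n$ let
\begin{equation*}
s_\lambda(X)=\frac{\det(X_i^{\lambda_k+\rho_k})}{\det(X_i^{\rho_k})},
\qquad \rho_k=\frac{n+1}{2}-k,
\end{equation*}
be the rational Schur function.
Put $|\lambda|=\sum|\lambda_k|$ and $|\lambda^+|=\sum\max(\lambda_k,0)$.
We write $\sfp_k=\sum_iX_i^k$. For a partition $\gamma$ we write
$\sfp_\gamma=\prod\sfp_{\gamma_i}$ and $\sfp_{-\gamma}=\prod\sfp_{-\gamma_i}$,
and $\fz_\gamma$ for the order of the centralizer of a permutation of cycle
type $\gamma$; see~\cite{Macdonald95}.

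Given alphabets $X^v$ of sizes $n_v$, and $R\geq 1$, we use the norm
\begin{equation*}
\Bigl\|\sum_\lambda c_\lambda\prod_vs_{\lambda^v}(X^v)\Bigr\|_R
=\sum_\lambda|c_\lambda|R^{\sum_v|\lambda^v|}.
\end{equation*}

\begin{lemma}\label{lemnorm}
Multiplication by $\sfp_k(X^v)$ has norm at most $n_vR^{|k|}$.
If the matrices $C_k$ have entries of modulus at most $h^{2k}$, and
\begin{equation*}
\exp\Bigl(\sum_{k\geq 1}\frac{x^k}{k}\sum_{v,w}C_k^{vw}\,
\sfp_k(X^v)\sfp_{-k}(X^w)\Bigr)=\sum_{D\geq 0}x^D\Phi_D,
\end{equation*}
then $\|\Phi_D\|_R\leq(Ch^2R^2)^D$, where $C$ depends only on $|\cV|$.
\end{lemma}

\begin{proof}
Multiplying $\det(X_i^{a_l})$ by $\sfp_k$ gives $n$ determinants, in each of
which one $a_l$ is increased by $k$. Sorting the $a_l$ does not increase
$\sum|a_l-\rho_l|$. This proves the first claim.

The $s_\lambda$ are orthonormal for the Haar measure of $\mathrm{U}(n)$.
Expanding $\sfp_\gamma$ in them shows that its squared $L^2$ norm is at
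most $\fz_\gamma$, for every $n$. Now $\Phi_D$ is a sum, over partitions
$\gamma$ of $D$, of $\fz_\gamma^{-1}$ times at most $|\cV|^{2D}$ products of
power sums with coefficients bounded by $h^{2D}$.
Each product has $L^2$ norm at most
$\fz_{\gamma\cup\gamma}^{1/2}\leq 2^D\fz_\gamma$.
Hence every Schur coefficient of $\Phi_D$ is at most $(Ch^2)^D$.
Only $\lambda$ with $\sum_v|\lambda^v|\leq 2D$ occur, and there are at most
$C^D$ of those.
\end{proof}

From now on $X=\e(-w/\tau)$ and $Y=\e(-w/\sigma)$, with
$X^a=\e(-aw/\tau)$, and likewise for $Y^b$ and $\tp^a$. We consider
\begin{equation}\label{K}
K(\lambda,\lambda')=\frac{1}{n!}\int
\det(X_i^{\lambda_k+\rho_k})\det(Y_i^{\lambda'_k+\rho_k})
\prod_{i=1}^nW(w_i)\,dw_1\cdots dw_{n-1},
\end{equation}
where the $w_i$ lie in an interval and $w_1+\dots+w_n=S$.
By Fourier inversion and Andr\'eief's identity,
\begin{equation}\label{andreief}
\begin{gathered}
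K(\lambda,\lambda')=\int_\R\e(-\xi S)
\det_{1\leq k,l\leq n}(J_{\lambda_k+\rho_k,\lambda'_l+\rho_l})\,d\xi,\\
J_{ab}=\int W(w)X^aY^b\,\e(\xi w)\,dw,
\end{gathered}
\end{equation}
provided that $n\geq 2$, $W$ is bounded and integrable against the monomials,
and the determinant is integrable in $\xi$.
Reducing a multiple sum or integral to a determinant of single ones is a
standard device for elliptic hypergeometric functions; see
\cite[Sec.~5]{Warnaar02} and \cite{Rains10,RS09}.

Write $K^\infty$ for \eqref{K} when the interval is $\R$, $S=0$ and
$W(w)=e^{\pi inw^2/\sigma\tau}$. Define a linear functional by
\begin{equation*}
\cL_\tau(s_\lambda)=\tp^{\,|\lambda^+|}s_\lambda(\zeta),\qquad
\zeta=(1,\e(1/n),\dots,\e((n-1)/n)).
\end{equation*}

\begin{lemma}\label{lemgauss}
If $|\lambda|,|\lambda'|<n/4$ then
\begin{equation*}
K^\infty(\lambda,\lambda')=(i\sigma\tau)^{(n-1)/2}(-i)^{\binom n2}
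e^{-\pi i(\sigma/\tau+\tau/\sigma)(n^2-1)/12}\,
\cL_\tau(s_\lambda)\cL_\sigma(s_{\lambda'}).
\end{equation*}
If $|\gamma|,|\gamma'|<n/8$ then
$\cL_\tau(\sfp_\gamma\sfp_{-\gamma'})
=\delta_{\gamma\gamma'}\fz_\gamma\prod_i(1-\tp^{\gamma_i})$.
\end{lemma}

\begin{proof}
Here $J_{ab}=(i\sigma\tau/n)^{1/2}e^{-\pi i\sigma\tau y^2/n}$ with
$y=\xi-a/\tau-b/\sigma$, and
\begin{equation}\label{square}
\sigma\tau y^2=\sigma\tau\xi^2+(a^2\sigma/\tau-2a\xi\sigma)
+(b^2\tau/\sigma-2b\xi\tau)+2ab.
\end{equation}
So with $a=\lambda+\rho$ and $b=\lambda'+\rho$, the determinant in
\eqref{andreief} is $\det(\e(-a_kb_l/n))$ times row and column factors.
Unless the $a_k$ are distinct modulo $n$, this determinant and
$s_\lambda(\zeta)$ both vanish. The same applies to $b$.

Suppose that they are distinct. Then $n$ divides $\sum\lambda_k$, so this sum
is zero. The set $\{a_k\}$ arises from $\{\rho_k\}$ by adding $n$ to some
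negative elements $x$ and subtracting $n$ from equally many positive
elements $x'$. Pairing these off, we find
\begin{equation*}
\frac{1}{2n}\sum_k(a_k^2-\rho_k^2)=\sum(n+x-x')=|\lambda^+|.
\end{equation*}
Moreover $s_\lambda(\zeta)$ is the sign of the permutation that matches $a$
with $\rho$ modulo $n$. Therefore
\begin{equation*}
\det(\e(-a_kb_l/n))=s_\lambda(\zeta)s_{\lambda'}(\zeta)
\det(\e(-\rho_k\rho_l/n)),
\end{equation*}
and the last determinant is a Vandermonde determinant equal to
$(-i)^{\binom n2}n^{n/2}$. The integral over $\xi$ is
$(i\sigma\tau)^{-1/2}$, and the first claim follows.

Let $[\gamma,\gamma']=(\gamma_1,\gamma_2,\dots,0,\dots,-\gamma'_2,-\gamma'_1)$.
Koike's formula~\cite{Koike89} for $s_{[\gamma,\gamma']}$ says that, in total
degree at most $n$ in $x$ and $y$,
\begin{equation*}
\sum_{\gamma,\gamma'}s_{[\gamma,\gamma']}(X)s_\gamma(x)s_{\gamma'}(y)
=\frac{\prod_{i,k}(1-x_iy_k)}{\prod_{i,k}(1-x_iX_k)(1-y_i/X_k)}.
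\end{equation*}
At $X=\zeta$ the denominator is $1$ in degrees below $n$.
Hence $\cL_\tau$ maps the left-hand side to $\prod(1-\tp x_iy_k)$, and it
maps the reciprocal of the denominator to
\begin{equation*}
\prod_{i,k}\frac{1-\tp x_iy_k}{1-x_iy_k}
=\exp\Bigl(\sum_{k\geq 1}\frac{1-\tp^k}{k}\,\sfp_k(x)\sfp_k(y)\Bigr).
\end{equation*}
Now compare the coefficients of $\sfp_\gamma(x)\sfp_{\gamma'}(y)$.
\end{proof}

\section{A determinant estimate}\label{secD}
We next bound \eqref{K} for weights that are only roughly Gaussian.
The bound may lose a factor $C^N$, but not a factor $N!$.
It must also become small when the level of the Gaussian drops below $n$.
For an exact Gaussian the integral then vanishes, which is the familiar
breaking of supersymmetry in Chern--Simons theory at low
level~\cite{Witten99}.

Fix $0<\delta<1/12$ and a vertex $v$, and let $N\geq 1/\eps$.
Let $j\geq 0$ and $m$ be integers such that $j/N$ and $|m|/N$ are below a
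sufficiently small constant. Let $N_v-j\leq n\leq N_v$, and put
$\ell=N_v+m$ and $m_-=\max(-m,0)$.

Call a Laurent polynomial in $X$ \emph{tame} if its exponents are $O(j)$,
its coefficients have modulus at most $e^{Cj/\eps}$, and the coefficient of
its highest power has modulus at least $e^{-Cj/\eps}$.
A meromorphic function $W$ is a \emph{weight of level $\ell$} if for each
fixed $H$ there are tame $P,P_1,P_2$ with the following properties.
\begin{enumerate}
\item[(W1)] In the rectangle $|\Re w|\leq 2\delta$, $|\Im w|\leq H\eps$ the
function $W(w)P(X)$ is holomorphic, and its modulus is at most
\begin{equation*}
|e^{\pi i\ell w^2/\sigma\tau}|\exp\bigl(Cj(\eps+|w|)/\eps^2\bigr).
\end{equation*}
On $[-\delta,\delta]$ the same bound holds for $W$ itself.
\item[(W2)] $W(w+\sigma)P_1(X)=\tp^{-\ell/2}X^{-\ell}P_2(X)W(w)$.
\end{enumerate}
We abbreviate
\begin{equation*}
\Omega=\exp\Bigl(C\Bigl(1+\frac{j}{\eps}+\frac{j^2}{N\eps^2}\Bigr)\Bigr),
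\qquad
K_0=\Bigl|\exp\Bigl(-\pi i\Bigl(\frac\sigma\tau+\frac\tau\sigma\Bigr)
\frac{n(n^2-1)}{12\ell}\Bigr)\Bigr|,
\end{equation*}
where the constant in $\Omega$ may again grow from line to line.

\begin{proposition}\label{propdet}
Let $W$ be a weight of level $\ell$, and take the interval in \eqref{K} to
be $[-\delta,\delta]$. Then for small $\eps$ and all real $S$,
\begin{equation}\label{detbound}
|K(\lambda,\lambda')|\leq\eps^nK_0\,\Omega^NR^{|\lambda|+|\lambda'|}
\bigl(e^{-\delta Nm_-/\eps}+e^{-2N^2}\bigr),
\end{equation}
where $R=e^{C_0\delta/\eps}$ and $C_0$ depends only on $\cK$ and $d_v$.
If $j=m=S=0$, $W(w)=e^{\pi inw^2/\sigma\tau}$ and
$|\lambda|,|\lambda'|<N/4$, then $K-K^\infty$ satisfies the same bound with
$e^{-\delta Nm_-/\eps}$ replaced by $e^{-N/\eps}$.
\end{proposition}

\begin{proof}
On $[-\delta,\delta]$ we have $|W|\leq\Omega$ and
$|X|^{\pm1},|Y|^{\pm1}\leq R_0$, where
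$R_0=\exp(2\pi\delta/\min(|\sigma|,|\tau|))$. Hence
\begin{equation}\label{E0}
|J_{ab}|\leq\Omega R_0^{|a|+|b|}
\end{equation}
and $|K|\leq n!\,\Omega^nR_0^{|\lambda|+|\lambda'|+n^2}$.
The numbers $n!$, $\eps^{-n}$ and $K_0^{\pm1}$ are all at most $e^{CN^2}$.
This proves \eqref{detbound} when $|\lambda|+|\lambda'|\geq N^2/8$,
and we now assume the opposite.

Call an index $a$ or $b$ \emph{large} if its modulus exceeds $N_v$, and
\emph{small} otherwise. If $a=\lambda_k+\rho_k$ is large then
$|\lambda_k|\geq|a|/2>N/2$. So the number $l$ of large rows and columns in
\eqref{andreief} satisfies $Nl\leq 2(|\lambda|+|\lambda'|)$ and $l<N/4$.
Expand the determinant along these rows and columns, and apply \eqref{E0}.
We obtain at most $n^l$ terms. Each is at most
$\Omega^lR_0^{4(|\lambda|+|\lambda'|)}$ times a minor of some size
$n'\geq n-l$ in which all indices are small.
Factors such as $n^l$, $\eps^{-l}$, $e^{CNl}$ and $e^{\delta Nl/\eps}$ can be
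absorbed in $R^{|\lambda|+|\lambda'|}$. It remains to bound such a minor.

We do this by a triangular change of basis. For a linear combination $f$ of
the $X^a$ write $J_b[f]=\int_{-\delta}^{\delta}Wf\,Y^b\e(\xi w)\,dw$.
Choose an integer $j'=O(j)$ such that the exponents of $P$, $PP_1$ and $PP_2$
lie in $[-j'/2,j'/2]$. The constant $\Xi$ is fixed in the second case
below, and $H$ is then taken large in terms of $\Xi$.

\emph{The case $|\xi|\leq\Xi N/\eps$.} Put
\begin{equation*}
\varpi_a=\bigl|e^{-\pi i(a^2\sigma/\tau-2a\xi\sigma)/\ell}\bigr|,\qquad
\varpi'_b=\bigl|e^{-\pi i(b^2\tau/\sigma-2b\xi\tau)/\ell}\bigr|.
\end{equation*}
For $|a|,|b|\leq 2N_v$ their logarithms are $O(N)$ and have bounded
derivatives. In this range we claim that
\begin{equation}\label{E2}
|J_b[X^aP]|\leq\eps\,\Omega\,\varpi_a\varpi'_b/\sqrt N .
\end{equation}
Indeed, with $y=\xi-a/\tau-b/\sigma$ and $w_0=-\sigma\tau y/\ell=O(\eps)$,
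\begin{equation*}
e^{\pi i\ell w^2/\sigma\tau}X^aY^b\e(\xi w)
=e^{-\pi i\sigma\tau y^2/\ell}\,e^{\pi i\ell(w-w_0)^2/\sigma\tau}.
\end{equation*}
By \eqref{square} the first factor on the right has modulus at most
$\varpi_a\varpi_b'$. Move the contour to the horizontal line through $w_0$.
By (W1) the vertical pieces contribute at most $e^{-cN/\eps^2}$, and the
horizontal piece at most
\begin{equation*}
\varpi_a\varpi'_b\int_\R
\exp\bigl(-cNx^2/\eps^2+Cj(\eps+|x|)/\eps^2\bigr)\,dx.
\end{equation*}
This gives \eqref{E2}.

Next let $\Psi(w)=W(w)P(X)P_1(X/\tp)X^aY^b\e(\xi w)$. By (W2),
\begin{equation*}
\Psi(w)-\Psi(w+\sigma)=W(w)D_aY^b\e(\xi w),
\end{equation*}
where
\begin{equation*}
D_a=X^aP(X)P_1(X/\tp)
-(-1)^{n-1}\e(\xi\sigma)\,\tp^{\,a-\ell/2}X^{a-\ell}P(\tp X)P_2(X)
\end{equation*}
does not depend on $b$. Since $\Psi$ is holomorphic, the integral of this
difference telescopes to integrals over the two segments from $\pm\delta$ to
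$\pm\delta+\sigma$. (The same quasi-periodicity underlies the Bethe ansatz
formula of~\cite{BM20b}.) Hence
\begin{equation}\label{E3}
|J_b[D_a]|\leq e^{-cN/\eps^2}.
\end{equation}

List the small indices $a$ in increasing order. Let $f_a=X^a$ for the first
$j'$ of them, $f_a=X^{a'}P$ for the next $\ell$, and $f_a=D_{a'}$ for the
rest, where $a'$ is chosen so that the highest power in $f_a$ is $X^a$.
Only small exponents occur in $f_a$, so
\begin{equation*}
f_a/\varpi_a=\sum_{a''}T_{aa''}X^{a''}/\varpi_{a''}
\end{equation*}
defines a triangular matrix $T$ of size $O(N)$. We have
$|\e(\xi\sigma)\tp^{\,a-\ell/2}|\,\varpi_{a-\ell}=\varpi_a$.
Together with tameness this shows that the entries of $T$ are at most
$\Omega$ and its diagonal entries at least $1/\Omega$ in modulus.
Each row and column has $O(j+1)$ nonzero entries, so $\|T\|\leq\Omega$.
Considering singular values, we conclude that every exterior power of
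$T^{-1}$ has norm at most $\Omega^N$.

Let $\hat J$ be the matrix $(J_{ab}/\varpi_a\varpi'_b)$, with all small $a$
as rows and with the $n'$ columns of our minor. By what we have just shown,
each maximal minor of $\hat J$ is at most $\Omega^N$ times the largest
maximal minor of $T\hat J$. By \eqref{E0}, \eqref{E2} and \eqref{E3}, the
three types of rows of $T\hat J$ have Euclidean norms at most
\begin{equation*}
\eps\,\Omega e^{CN/\eps},\qquad \eps\,\Omega,\qquad \eps e^{-\delta N/\eps}.
\end{equation*}
Among any $n'$ rows at most $j'$ are of the first type, and at least
$n'-\ell-j'\geq-m-j-j'-l$ are of the third. By Hadamard's inequality the
maximal minors of $\hat J$ are therefore at most
\begin{equation*}
\eps^{n'}\Omega^Ne^{-\delta N(m_--l)/\eps}.
\end{equation*}
The product of the $\varpi_a$ and $\varpi'_b$ over the rows and columns of
the minor is at most
\begin{equation*}
e^{C(|\lambda|+|\lambda'|+Nl)}\prod_k\varpi_{\rho_k}\varpi'_{\rho_k}
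=e^{C(|\lambda|+|\lambda'|+Nl)}K_0 .
\end{equation*}
The range of $\xi$ has length $O(N^2)$, so this case is accounted for by the
first term of \eqref{detbound}.

\emph{The case $|\xi|>\Xi N/\eps$.} Move the contour to
$\Im w=\eps\operatorname{sgn}\xi$. For $|\Im w|\leq\eps$ and
$|a|,|b|\leq 2N_v$ we have
\begin{equation*}
|e^{\pi i\ell w^2/\sigma\tau}X^aY^b|\leq\exp(C_1N-cN(\Re w)^2/\eps^2),
\end{equation*}
with $C_1$ independent of $\Xi$ and $H$. Thus
\begin{equation*}
|J_b[X^aP]|\leq\Omega\bigl(e^{C_1N-2\pi\eps|\xi|}
+e^{-cN/\eps^2}/|\xi|\bigr)\leq\Omega e^{-C_2N}/\eps|\xi|,
\end{equation*}
where $C_2$ is as large as we like if $\Xi$ is large and $\eps$ small.
Repeat the previous argument without the factors $\varpi,\varpi'$, and with
$f_a=X^{a'}P$ for all but the first $j'$ indices.
At least $N/2$ rows of each minor are now of this type, so our minor is at most
\begin{equation*}
\Omega^Nn^{n/2}e^{-C_2N^2/2}(\eps\xi)^{-2}.
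\end{equation*}
This is integrable, which justifies \eqref{andreief}. For large $C_2$ its
integral is accounted for by the second term of \eqref{detbound}.

For the last claim, note that no index is large and that we may take $P=1$.
When $|\xi|\leq\Xi N/\eps$, extending the interval to $\R$ changes each
$J_{ab}$ by at most $e^{-cN/\eps^2}$. Replace the rows one at a time, and
use \eqref{E2} and Hadamard's inequality.
When $|\xi|>\Xi N/\eps$ both determinants obey the bound just found.
\end{proof}

\section{Proof of the main theorem}\label{secP}
We use small constants $c_0,\delta,\delta',\eta,\eps_0$, chosen in this
order. Put $h=e^{-c_0/\eps}$. The constant $c_0$ will depend only on the
quiver, $r$ and $\cK$. We take $\delta$ so small that $R\leq h^{-1/2}$ and
$|X|^{\pm1}\leq h^{-1/2}$ in the rectangle of (W1).

Represent the variables in \eqref{index} by $u_i^v\in[-\frac12,\frac12)$,
and put
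\begin{equation*}
\kappa_v(u)=\sum_iu_i^v\in\Z,\qquad w_i^v=u_i^v-\kappa_v/N_v .
\end{equation*}
A variable is \emph{near} if $|w_i^v|\leq\delta$, and \emph{far} otherwise.
Let $j(u)$ be the number of far variables. The integrand is invariant under
the simultaneous shift $u\mapsto u-1/N$, and we first divide by this
symmetry. Fix a vertex $o$ and let
\begin{equation*}
\chi(u)=\mathbf 1[\kappa_o(u)\geq 0]-\mathbf 1[\kappa_o(u-1/N)\geq 0].
\end{equation*}
Let $\psi(u)=\chi(u)$ if $j(u)\leq\delta'N$ and
$\max|\kappa_v|\leq\delta'N$, and let $\psi(u)=0$ otherwise.
Now $\kappa_o(u-1/N)$ equals $\kappa_o(u)-d_o$ plus the number of $u_i^o$ in
$[-\frac12,-\frac12+\frac1N)$. So $\psi$ depends only on $\kappa$ and on the
far variables. If there are none, then $\chi=\mathbf 1[0\leq\kappa_o<d_o]$.

Let $I_\kappa$ be \eqref{index} with the factor
$\psi(u)\mathbf 1[\kappa(u)=\kappa]$ inserted.

\begin{lemma}\label{lemsheets}
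There holds $|I_N-N\sum_\kappa I_\kappa|\leq|Z_0|e^{-cN^2/\eps^2}$.
\end{lemma}

\begin{proof}
Let $\delta''$ be small compared with $\delta\delta'$, and suppose that
$\sum_{v,i}|u_i^v|\leq\delta''N$. For integers $|l|\leq N/4$ we then have
\begin{equation*}
|\kappa_v(u-l/N)+d_vl|\leq 5\delta''N .
\end{equation*}
If $|l|\leq 5\delta''N+1$, both conditions in the definition of $\psi$ hold
at $u-l/N$. If $5\delta''N+1<|l|<N/4-1$, then $\chi(u-l/N)=0$.
If $N/4-1\leq|l|\leq N/2$, the two conditions cannot both hold.
Hence $\sum_{l\bmod N}\psi(u-l/N)$ telescopes to $1$.
The same is true for the shifts of $u$ by multiples of $1/N$.

For all other $u$ this sum is at most $N$ in modulus, and the double
integrals on the right of \eqref{dom}, taken for the empirical measures of
the $u^v$, have a sum bounded away from zero. By Lemma~\ref{lemcrude} the
integrand, including its prefactor, is then at most
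$\exp(\fa N^2(F_0-c)+CN^2/\eps)$. On the other hand
$|Z_0|=\exp(\fa N^2F_0+O(N^2/\eps))$ by \eqref{balance}.
\end{proof}

The set $\Lambda_0=\{\kappa\in\Lambda:0\leq\kappa_o<d_o\}$ represents
$\Lambda/\Z d$.

\begin{lemma}\label{lemmain}
For $\max|\kappa_v|\leq\delta'N$ there holds
\begin{equation*}
\bigl|I_\kappa/Z_\kappa-G\,\mathbf 1[\kappa\in\Lambda_0]\bigr|
\leq e^{-cN(1+|A\kappa|)/\eps}+e^{-N^2}.
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Small denominators.}
The expression inside the modulus is holomorphic in $\sigma$.
Cover the set of ratios $\sigma/\tau$ by finitely many small rectangles,
with horizontal sides off the real axis and with vertical sides at quadratic
irrationals. Enlarge $\cK$ slightly. By the maximum principle, with $\tau$
and $\mu$ fixed, we may assume that $\sigma/\tau$ lies on the boundary of one
of the rectangles, and by continuity that it is not real. Then
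\begin{equation}\label{dioph}
|1-\e(k\sigma/\tau)|\geq c/|k|,\qquad |1-\e(k\tau/\sigma)|\geq c/|k|
\qquad(k\in\Z\setminus\{0\}).
\end{equation}

\emph{Pairs of near variables.}
In terms of the $w_i^v$ the integrand has parameters $\Delta^\kappa$, and
$\sum_iw_i^v=0$. Fix the far variables, which we denote by $z$.
Suppose that $j_v$ of them belong to $v$, and let $j=\sum j_v\leq\delta'N$.
The $n_v=N_v-j_v$ near variables at $v$ then have a fixed sum $S_v$, with
$|S_v|\leq j_v$. By symmetry $1/N_v!$ is replaced by $1/j_v!\,n_v!$.
Put
\begin{equation*}
m=A\kappa,\qquad \ell_v=N_v+m_v .
\end{equation*}
From \eqref{balance} and $Ad=0$ we get
\begin{equation}\label{level}
(\sigma+\tau)N_v+\sum_{s\alpha=v}N_{t\alpha}(\Delta^\kappa_\alpha-\omega)
+\sum_{t\alpha=v}N_{s\alpha}(\Delta^\kappa_\alpha-\omega)=-\ell_v .
\end{equation}

Apply \eqref{vector} and \eqref{modgamma} to the factors involving two near
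variables, and expand the polynomials in the exponent.
The product of these factors becomes
\begin{equation}\label{nearnear}
\mathcal C\,\Phi_\tau(X)\Phi_\sigma(Y)\prod_v\Bigl(
\det((X_i^v)^{\rho_k})\det((Y_i^v)^{\rho_k})
\prod_ie^{-\pi i(\phi_v(w^v_i)^2+\phi'_v(w^v_i)^3/3)/\sigma\tau}\Bigr).
\end{equation}
Here $\phi'_v=\sum_wA_{vw}n_w=-\sum_wA_{vw}j_w$ and
\begin{multline*}
\phi_v=(\sigma+\tau)n_v
+\sum_{s\alpha=v}\bigl(n_{t\alpha}(\Delta^\kappa_\alpha-\omega)
-S_{t\alpha}\bigr)\\
+\sum_{t\alpha=v}\bigl(n_{s\alpha}(\Delta^\kappa_\alpha-\omega)
+S_{s\alpha}\bigr)=-\ell_v+O(j).
\end{multline*}
The function $\Phi_\tau$ is the series $\sum_D\Phi_D$ of Lemma~\ref{lemnorm},
for the matrices $C_k$ determined by
\begin{equation}\label{Ck}
1-(1-\tp^k)C_k=M(-k/\tau)/(1-\tq^k),
\end{equation}
with $M$ evaluated at $\Delta^\kappa$. By \eqref{dioph} their entries are at
most $h^{2k}$ if $c_0$ is small. The constant in \eqref{nearnear} is
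\begin{multline}\label{const}
\mathcal C=\exp\Bigl(-\pi i\sum_\alpha\bigl(n_{s\alpha}n_{t\alpha}
\cB_3(\Delta^\kappa_\alpha)+(n_{t\alpha}S_{s\alpha}-n_{s\alpha}S_{t\alpha})
\cB_3'(\Delta^\kappa_\alpha)\bigr)\\
-\frac{\pi i\varsigma}{12}\sum_vn_v(n_v-1)+O(j^2/\eps^2)\Bigr)
\prod_v\bigl((\tq;\tq)_\infty(\tq';\tq')_\infty\bigr)^{-n_v},
\end{multline}
where $\tq'=\e(-1/\sigma)$.

\emph{One near and one far variable.}
A near variable $w$ at $v$ meets the far variables in factors of three kinds:
\begin{enumerate}
\item[(a)] $\Gamma(x+w)$ with $x\equiv\Delta^\kappa_\alpha-z$,
for $s\alpha=v$ and $z$ at $t\alpha$;
\item[(b)] $\Gamma(x-w)$ with $x\equiv\Delta^\kappa_\alpha+z$,
for $t\alpha=v$ and $z$ at $s\alpha$;
\item[(c)] $\theta_\tau(w-z)\theta_\sigma(z-w)$, for $z$ at $v$.
\end{enumerate}
We reduce $x$ modulo $1$ so that $|\Re x|\leq 1/2$, and remove the constant
$\exp(\fa\beta(\Re x))$ from each factor (a) or (b).
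Let $\tilde W_v(w)$ be the product of all the resulting factors and of
$e^{-\pi i(\phi_vw^2+\phi'_vw^3/3)/\sigma\tau}$.
By Lemma~\ref{lemcrude} it satisfies (W1) with $\ell=\ell_v$, the polynomial
$P$ being a product of $O(j)$ of the binomials in part (3) of that lemma.

To obtain (W2), compute $\tilde W_v(w+\sigma)/\tilde W_v(w)$ by \eqref{shift}
and \eqref{modtheta}. The result is a product of three things.
The first is a quotient of products of $O(j)$ binomials $1-aX^{\pm1}$, with
$|a|=e^{O(1/\eps)}$. The second is a quotient of $O(j)$ functions $\Pi_\tau$,
which has the form $\exp(\sum_{k\neq 0}g'_kX^k)$. The third is an exponential,
whose exponent is a constant plus $-\pi i/\tau$ times
\begin{multline*}
2\phi_vw+\phi'_v(w^2+\sigma w)
+\sum_{\mathrm{(a)}}\bigl(w^2+\sigma w+2(x-\omega)w\bigr)\\
+\sum_{\mathrm{(b)}}\bigl(-w^2-\sigma w+2(x-\omega)w\bigr)
+2j_v(\sigma+\tau)w.
\end{multline*}
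The terms $w^2+\sigma w$ cancel. The far variables at any vertex add up to
minus the sum of the near ones, so by \eqref{level} what is left is
$-2(\ell_v+k')w$ for an integer $k'=O(j)$. The exponential is therefore
$\tp^{-\ell_v/2}X^{-\ell_v-k'}$ times a constant of modulus $e^{O(j/\eps)}$.
Now set
\begin{equation*}
g_v(X)=\exp\Bigl(\sum_{k\neq 0}\frac{g'_k}{\tp^k-1}X^k\Bigr),\qquad
W_v=\tilde W_v/g_v .
\end{equation*}
By \eqref{dioph} the coefficient of $X^k$ in this exponent is at most
$jh^{|k|}$, if $c_0$ is small. Since $g_v(\tp X)/g_v(X)$ is the second of the
three factors, $W_v$ is a weight of level $\ell_v$.

\emph{The upper bound.}
Expand $\Phi_\tau(X)\prod_{v,i}g_v(X_i^v)$ and $\Phi_\sigma(Y)$ in Schur
functions. By Lemma~\ref{lemnorm} their norms $\|\cdot\|_R$ are at most
$2e^{CNj}$. We may assume that $R>R_0$, so the expansions converge uniformly
on the domain of integration. The integral over the near variables is
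then a sum of products of integrals \eqref{K}, one for each vertex.
Since $A$ is antisymmetric we have $\sum d_vm_v=0$, and hence
$\sum_v(m_v)_-\geq c|m|$. By Proposition~\ref{propdet} this sum is at most
\begin{equation}\label{nearbound}
\Omega^N\bigl(e^{-cN|m|/\eps}+e^{-2N^2}\bigr)\prod_v\eps^{n_v}K_{0,v}.
\end{equation}

It remains to collect the constants. By \eqref{balance} and $Ad=0$,
\begin{equation}\label{ZB}
Z_\kappa=\exp\Bigl(-\pi i\sum_vN_v^2\cB_3(2\omega)
-\pi i\sum_\alpha N_{s\alpha}N_{t\alpha}\cB_3(\Delta^\kappa_\alpha)\Bigr).
\end{equation}
Consider the prefactor of \eqref{index}, evaluated by \eqref{modeta} and
without the factorials. Its product with $\prod_v\eps^{n_v}K_{0,v}$ and with
the second line of \eqref{const} has modulus at most
\begin{equation*}
\Bigl|\exp\Bigl(-\pi i\sum_vN_v^2\cB_3(2\omega)\Bigr)\Bigr|
\exp\bigl(CN(1+|m|+j/\eps)+Cj^2/\eps^2\bigr).
\end{equation*}
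In the first line of \eqref{const} the terms containing $\cB_3'$ add up to
\begin{equation*}
\frac{N}{3\sigma\tau}\sum_vU_v'(0)S_v+O((\delta'+\eps)Nj/\eps^2),
\end{equation*}
and $U_v'(0)=0$. The remaining terms of that line, together with the
constants removed from (a) and (b), differ in modulus from the second half of
\eqref{ZB} by the factor
\begin{equation*}
\exp\Bigl(\fa N\sum_v\sum_{z\text{ at }v}\bigl(U_v(z)-U_v(0)\bigr)
+O((\delta'+\eps)Nj/\eps^2)\Bigr).
\end{equation*}
By \eqref{onebody} the double sum is at most $-c\delta^2j$.
Pairs of far variables contribute at most $e^{Cj^2/\eps^2}$, and
$j\leq\delta'N$. So if $\delta'$ and $\eps$ are small enough, the given far
variables contribute at most
\begin{equation}\label{total}
|Z_\kappa|\,e^{CN(1+|m|)-cNj/\eps^2}
\bigl(e^{-cN|m|/\eps}+e^{-2N^2}\bigr)\prod_v\frac{1}{j_v!}.
\end{equation}
Integrate over the far variables and sum over the $j_v$.
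As $|m|\leq C\delta'N$, all terms with $j\geq 1$ or $m\neq 0$ together are
within the error claimed in the lemma.

\emph{The main term.}
Let $j=0$ and $m=0$. Then $\psi=\mathbf 1[\kappa\in\Lambda_0]$, $g_v=1$,
$S_v=0$ and $W_v(w)=e^{\pi iN_vw^2/\sigma\tau}$.
By Lemma~\ref{lemnorm} we have $\|\Phi_D\|_R\leq(Ch)^D$. So the argument
leading to \eqref{total} shows that the terms $D\geq N/8$ of $\Phi_\tau$ and
$\Phi_\sigma$ contribute at most $|Z_\kappa|C^N(Ch)^{N/8}$.
In the other terms we replace $K$ by $K^\infty$, at the cost of
$|Z_\kappa|C^N(e^{-N/\eps}+e^{-2N^2})$, and apply Lemma~\ref{lemgauss}.

According to that lemma, on these terms $\bigotimes_v\cL_\tau$ is a formal
Gaussian expectation, in which $\sfp_k(X^v)$ is paired only with
$\sfp_{-k}(X^v)$, with covariance $k(1-\tp^k)$. By Wick's formula it maps
$\Phi_D$ to the coefficient of $x^D$ in
\begin{equation*}
\prod_{k\geq 1}\frac{1}{\det(1-x^k(1-\tp^k)C_k)}.
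\end{equation*}
By \eqref{Ck} the sum of these coefficients over $D<N/8$ is
\begin{equation*}
(\tq;\tq)_\infty^{|\cV|}\prod_{k\geq 1}\frac{1}{\det M(-k/\tau)}
+O(e^{-cN/\eps}).
\end{equation*}
The power of $(\tq;\tq)_\infty$ cancels against those in \eqref{modeta} and
\eqref{const}. The same holds for $\Phi_\sigma$. Finally,
\begin{equation*}
(i\sigma\tau)^{1/2}(-i\sigma)^{-1/2}(-i\tau)^{-1/2}=e^{-\pi i/4},
\end{equation*}
so the other constants attached to the vertex $v$ multiply to
\begin{equation*}
\exp\bigl(-\pi i(N_v^2-1)(\varsigma+\sigma/\tau+\tau/\sigma+3)/12\bigr)
=\exp\bigl(-\pi i(N_v^2-1)\cB_3(2\omega)\bigr).
\end{equation*}
In view of \eqref{ZB} the result is $GZ_\kappa$, up to the permitted error.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Put $Z^*=\max_\Lambda|Z_\kappa|$. We claim that for
$\max|\kappa_v|\leq\delta'N$,
\begin{equation}\label{anom}
|Z_\kappa|\leq Z^*\min\bigl(e^{C\eta N|A\kappa|/\eps},\,e^{C\eta^2N^2}\bigr).
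\end{equation}
The second bound follows from \eqref{Zbound}. The same inequality gives
$|Z_\kappa|\leq|Z_0|$ unless $\|\kappa\|\leq C\eta\eps N$.
In the latter case choose $\kappa'\in\Lambda$ with
$|\kappa-\kappa'|\leq C|A\kappa|\leq C\|\kappa\|$. Then \eqref{Zexp} shows that
$\log|Z_\kappa/Z_{\kappa'}|\leq C\eta N|A\kappa|/\eps$, which proves the claim.

Now multiply the estimate of Lemma~\ref{lemmain} by $|Z_\kappa|$ and sum over
$\kappa$. There are at most $(2N)^{|\cV|}$ terms. For small $\eta$ each error
is at most $Z^*(e^{-cN/\eps}+e^{-N^2/2})$, by \eqref{anom}.
The $\kappa\in\Lambda_0$ with $\max|\kappa_v|>\delta'N$ contribute at most
$|Z_0|e^{-cN^2/\eps^2}$ to the theta function, by \eqref{Zbound}.
Since $N\geq 1/\eps$, Lemma~\ref{lemsheets} completes the proof.
\end{proof}

\section{The entropy function}\label{secC}
The hypotheses of Theorem~\ref{thmmain} remain in force.
The simplest case is that in which the linear form $Q_1$ of \eqref{Zexp}
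vanishes on $\Lambda$. This happens for $\mu=0$, and for all $\mu$ if
$\Lambda=\Z d$. Then $Z_0$ is the largest term, and $|G|=e^{O(1/\eps)}$.

\begin{corollary}\label{corfree}
If $Q_1$ vanishes on $\Lambda$ then
\begin{equation*}
I_N(\Delta)=NG\Theta\,e^{N^2\cF(\Delta)}\bigl(1+O(e^{-cN/\eps})\bigr),
\end{equation*}
where
$\Theta=\sum_{\kappa\in\Lambda/\Z d}e^{-\pi iQ_2(\kappa)/\sigma\tau}
=1+O(e^{-c/\eps^2})$ does not depend on $N$.
\end{corollary}

This is the growth conjectured in~\cite{BCSZZ20}. It also shows that the
expansion of $\log I_N$ in powers of $1/N$ terminates.

For a McKay quiver the columns of the character table are eigenvectors of
the matrix $(n_{vw})$ and of its transpose, with eigenvalues
$\operatorname{tr}g$ and $\operatorname{tr}g^{-1}$. So for $\mu=0$ we have
$\det M(x)=\prod_{[g]}\det(1-\e(2\omega x/3)g)$, the product being over the
conjugacy classes. Lemma~\ref{lemMcKay} now gives the following.

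\begin{corollary}
Let $\cG$ be a finite subgroup of $\mathrm{SU}(3)$, and let
$y_\tau=\e(-2\omega/3\tau)$. The index of its McKay quiver at
$\Delta_\alpha=2\omega/3$ is
\begin{equation*}
\frac{N\Theta\,e^{\pi i|\cV|\cB_3(2\omega)}\bigl(1+O(e^{-cN/\eps})\bigr)}
{\prod_{[g]}\prod_{k\geq 1}\det(1-y_\sigma^kg)\det(1-y_\tau^kg)}\,
\exp\Bigl(-\frac{\pi i|\cG|N^2(1+\sigma+\tau)^3}{27\sigma\tau}\Bigr).
\end{equation*}
\end{corollary}
The exponent is the entropy function of the universal rotating black hole in
AdS$_5\times S^5/\cG$; see \cite[Sec.~4]{BCSZZ20}.

For general $\mu$ one obtains a holomorphic limit by fixing the baryon
numbers. Write $\Lambda_\R$ and $\Lambda_\C$ for the real and complex spans of
$\Lambda$. For $x\in\Lambda_\C$ the parameters $\Delta^x$ are again balanced,
and $I_N(\Delta^x)$ is periodic under $\Lambda$. Its mean $I_N^0(\Delta)$ over
$\Lambda_\R/\Lambda$ is the index of the states without baryon number.
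Let $\cF^0(\Delta)$ be the critical value of the quadratic polynomial
$x\mapsto\cF(\Delta^{Nx})$ on $\Lambda_\C$, which does not depend on $N$.

\begin{corollary}
After decreasing $\eta$, we have for all large $N$
\begin{equation*}
I_N^0(\Delta)=NG\Theta^0e^{N^2\cF^0(\Delta)}\bigl(1+O(e^{-cN/\eps})\bigr),
\end{equation*}
where $\Theta^0\neq 0$ does not depend on $N$.
\end{corollary}

\begin{proof}
By \eqref{stationary} there is a critical point $x_0=O(\max|\mu_\alpha|)$.
By periodicity and Cauchy's theorem we may replace $\Delta$ by
$\Delta^{Nx_0}$, after which $Q_1$ vanishes on $\Lambda$.
Integrate Theorem~\ref{thmmain} over a fundamental domain of $\Lambda$.
The theta function unfolds to the integral $\Theta^0$ of
$e^{-\pi iQ_2/\sigma\tau}$ over $\Lambda_\R/\R d$, which is a convergent
Gaussian integral and so is not zero.
\end{proof}

If the baryon numbers are not fixed, the formula $\log I_N\sim N^2\cF$ can
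fail on every open set of small $\mu$. Take the conifold quiver, with two
vertices, two arrows $1\to 2$ of parameter $\omega/2+\mu$ and two arrows
$2\to 1$ of parameter $\omega/2-\mu$.

\begin{corollary}
Fix $\sigma,\tau$ and an arbitrarily small $\rho>0$. For large $N$ the
conifold index has a zero within distance $\rho/N$ of each point of
\begin{equation*}
\frac1N\Bigl(\bigl(\Z+\tfrac12\bigr)
+\bigl(\Z+\tfrac12\bigr)\frac{\sigma\tau}{2\omega}\Bigr)
\end{equation*}
in the disc $|\mu|\leq\eta\eps/2$.
\end{corollary}

\begin{proof}
Here $G$ does not depend on $\mu$, and
\begin{equation*}
\sum_{\kappa\in\Lambda/\Z d}Z_\kappa=e^{-\pi iN^2\omega^3/2\sigma\tau}
\sum_{k\in\Z}e^{2\pi i\omega(k+N\mu)^2/\sigma\tau}.
\end{equation*}
The listed points are the zeros of this Jacobi theta function.
Its modulus divided by that of its largest term is a doubly periodic function
of $N\mu$. On the circles of radius $\rho/N$ about the zeros this quotient is
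therefore bounded below, independently of $N$.
Now apply Theorem~\ref{thmmain} and Rouch\'e's theorem.
\end{proof}

\section{Discussion}
The conjecture of~\cite{BCSZZ20} concerns all holographic quivers, and we
have not proved it in that generality. Dominance forces $U_v'(0)=0$, and this
already fails for the first del Pezzo quiver $Y^{2,1}$ with its
superconformal R-charges. The peaks with $A\kappa\neq 0$ then gain a factor
of order $e^{cN|A\kappa|/\eps^2}$, whereas Proposition~\ref{propdet} saves
only $e^{-cN|A\kappa|/\eps}$. We expect Theorem~\ref{thmmain} to hold for all
toric quivers, but a proof would need a sharp version of this cancellation.

Our constants are not explicit, and the method says nothing about nomes far
from $1$, where other saddle points are expected to take over. We have also
not carried out the Legendre transform at the level of individual
coefficients of the index.

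The error $e^{-cN/\eps}$ has the order of the wrapped D3-brane corrections
found for $\mathcal N=4$ Yang--Mills theory in~\cite{ABMM21}.
In our proof, terms of this size are produced by the $\Phi_D$ with $D$
comparable to $N$, for which Lemma~\ref{lemgauss} no longer applies.
Extending that lemma should give the first of these corrections for the
orbifolds $\C^3/\cG$.

\end{document}
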